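\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\jpar}{\partial_J}
\newcommand{\qpsh}{\mathcal{QPSH}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\title{Weak solutions to the quaternionic Monge-Amp\`ere equation\\ via the Newtonian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of Sroka's theorem that the Dirichlet problem for the quaternionic Monge-Amp\`ere equation has a unique continuous solution for continuous boundary values and densities in $L^p$, $p>2$. The a priori estimate follows from an integration by parts and Young's inequality for the Newtonian kernel of $\rr^4$, applied once in each quaternionic variable. Neither capacities nor the complex Monge-Amp\`ere equation are used.

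\section{Introduction}

The quaternionic Monge-Amp\`ere operator was introduced by Alesker, who defined it on continuous quaternionic plurisubharmonic functions in \cite{A03a} and solved the Dirichlet problem for continuous densities in \cite{A03b}. Wan \cite{W18} reached densities in $L^p$, $p\geq4$, by comparison with the real Monge-Amp\`ere operator. The optimal range of exponents was found by Sroka.

\begin{theorem*}[\cite{S20}]
Let $\Omega\subset\subset\hn$ be a smoothly bounded, strictly quaternionic pseudoconvex domain, let $\phi\in C(\partial\Omega)$, and let $0\leq f\in L^p(\Omega)$ with $p>2$. Then exactly one function $u$ satisfies
\[
\begin{cases}
u\in\qpsh(\Omega)\cap C(\overline\Omega),\\
(\partial\jpar u)^n=f\,\Omega_n,\\
u_{|\partial\Omega}=\phi.
\end{cases}
\]
\end{theorem*}

The difficulty is to bound $\|u\|_{L^\infty}$ in terms of $\|f\|_{L^p}$. In \cite{S20} the Moore determinant is compared with the complex determinant, and Ko\l odziej's theorem \cite{K96,K98} in $\cc^{2n}$ is used to bound volume by quaternionic capacity. The capacities of sublevel sets are then estimated by iteration. The later work \cite{S22} on hyperhermitian manifolds uses an auxiliary complex Monge-Amp\`ere equation, in the manner of Guo, Phong and Tong \cite{GPT23}. One can also shorten \cite{S20} by taking the complex solution directly as a barrier, but this leaves the whole difficulty inside Ko\l odziej's theorem. That theorem has newer proofs, which are substantial in their own right. The one in \cite{WWZb} rests on a Sobolev inequality obtained from a gradient flow in \cite{WWZa}. The one in \cite{GL25}, for compact K\"ahler manifolds, uses the theorems of Yau and Skoda.

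In this note the estimate is proved directly. For a quaternionic plurisubharmonic $u$ with $\{u\leq0\}$ compact, and $w=\max(-u,0)$, we show that
\[
\|w^{k+n}\|_{L^r}\leq C\int w^k\,\MA(u)\qquad(k\geq2,\ 1\leq r<2),
\]
where $\MA(u)$ is the Monge-Amp\`ere measure. The right hand side with $k+1$ in place of $k$, computed on the slices where one variable is frozen, is a function of that variable. This function is dominated by a Newtonian potential in $\hh=\rr^4$, and the inequality follows by induction on $n$. The threshold $p>2$ appears because $|x|^{-2}\in L^r_{loc}(\rr^4)$ exactly for $r<2$. Apart from linear algebra and classical analysis, we quote only three theorems of Alesker on continuous functions. They are also needed in \cite{S20}, and none of them involves an $L^p$ norm.

The closest earlier argument is due to \AA hag, Cegrell, Ko\l odziej, Ph\d{a}m and Zeriahi \cite{ACKPZ09}. They showed in $\cc^n$ that the energy of the slices of a plurisubharmonic function is a potential in the remaining variable, and used this in an induction on the dimension; see also \cite{BB11,WWZa}. Those inductions have to pass between mass and energy at every step, by means of capacities, auxiliary equations or a flow. Here the exponent $k$ is allowed to grow, so a single inequality reproduces itself and no such passage is needed. Trading a power of $-u$ for a factor of the Hessian by integration by parts goes back to B\l ocki \cite{B93}. The level set iteration is De Giorgi's. The final stability and approximation steps are those of \cite{S20}, where the idea for stability is credited to N.~C.~Nguyen.

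Section 2 lists the quoted facts and three properties of the linearized operator. The integral inequality is proved in Section 3. In Section 4 we deduce the theorem and check that it fails for $p=2$.

\section{Preliminaries}

Points of $\hn$ are written $q=(q_0,\dots,q_{n-1})$, and $|E|$ is the Lebesgue measure of $E$. An upper semicontinuous function on an open set $D\subset\hn$ is \emph{quaternionic plurisubharmonic}, or $qpsh$, if it is subharmonic on every affine right quaternionic line. These functions form the class $\qpsh(D)$. It contains the convex functions and consists of subharmonic ones. In particular, if $u$ is continuous and $qpsh$, its convolutions $u_\epsilon$ with a standard radial mollifier are smooth and $qpsh$, satisfy $u_\epsilon\geq u$, and tend to $u$ locally uniformly. A smoothly bounded domain is \emph{strictly quaternionic pseudoconvex} if it has a smooth strictly $qpsh$ defining function.

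For $q_\alpha=x_0+x_1\ii+x_2\jj+x_3\kk$ put
\[
\frac{\partial u}{\partial\bar q_\alpha}=u_{x_0}+\ii u_{x_1}+\jj u_{x_2}+\kk u_{x_3},\qquad
\frac{\partial u}{\partial q_\alpha}=u_{x_0}-u_{x_1}\ii-u_{x_2}\jj-u_{x_3}\kk.
\]
For a real $C^2$ function $u$ the matrix $\Hess(u)=(\partial^2u/\partial\bar q_\alpha\partial q_\beta)$ is hyperhermitian, and its diagonal entries are the Laplacians of $u$ in the variables $q_\alpha$. The function is $qpsh$ if and only if $\Hess(u)\geq0$. We set
\[
\MA(u)=\det\Hess(u),
\]
where $\det$ is the Moore determinant. This is a real homogeneous polynomial of degree $n$ on hyperhermitian matrices, equal to the product of the eigenvalues. By \cite[Theorem 1.1.17 and Proposition 1.1.11]{A03a},
\begin{align}
\det(A+B)&\geq\det A+\det B\geq0\qquad\text{if }A,B\geq0,\label{super}\\
\det\big(A+\operatorname{diag}(t,0,\dots,0)\big)&=\det A+t\det A'\qquad\text{for }t\in\rr.\label{minor}
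\end{align}
Here $A'$ is $A$ with its first row and column deleted, and the empty determinant equals $1$.

In the complex coordinates given by $q_\alpha=z_{2\alpha}+\jj z_{2\alpha+1}$, the operators
\[
\partial=\sum_{i=0}^{2n-1}dz_i\wedge\partial_{z_i},\qquad
\jpar=\sum_{\alpha=0}^{n-1}\big(dz_{2\alpha+1}\wedge\partial_{\bar z_{2\alpha}}-dz_{2\alpha}\wedge\partial_{\bar z_{2\alpha+1}}\big)
\]
act on forms of type $(l,0)$. They have constant coefficients, obey the graded Leibniz rule, and satisfy $\partial^2=\jpar^2=\partial\jpar+\jpar\partial=0$. With $\Omega_n=dz_0\wedge\dots\wedge dz_{2n-1}$ one has, by \cite[Section 4]{AV06},
\begin{equation}\label{forms}
(\partial\jpar u)^n=\frac{n!}{4^n}\,\MA(u)\,\Omega_n
\end{equation}
for every real $C^2$ function $u$. We absorb the constant into $f$ and from now on write the equation as $\MA(u)=f$.

The following are the three results of Alesker that we use.

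\begin{itemize}
\item[(A1)] \cite[Theorem 2.1.11]{A03a} The operator $\MA$ extends to continuous $qpsh$ functions, with values in nonnegative Radon measures. If such functions $u_j$ converge locally uniformly to $u$, then $u$ is $qpsh$ and $\MA(u_j)\to\MA(u)$ weakly.
\item[(A2)] \cite[Theorem 2.2.1]{A03a} If $\Omega$ is bounded, $u,v\in\qpsh(\Omega)\cap C(\overline\Omega)$ and $\MA(u)\leq\MA(v)$, then $\min_{\overline\Omega}(u-v)=\min_{\partial\Omega}(u-v)$.
\item[(A3)] \cite[Theorem 0.1.3]{A03b} If $\Omega$ is bounded and strictly quaternionic pseudoconvex, $0\leq f\in C(\overline\Omega)$ and $\phi\in C(\partial\Omega)$, then there is $u\in\qpsh(\Omega)\cap C(\overline\Omega)$ with $\MA(u)=f$ and $u_{|\partial\Omega}=\phi$.
\end{itemize}

By mollification, \eqref{super} and (A1) give $\MA(u+v)\geq\MA(u)+\MA(v)$ for all continuous $qpsh$ functions $u,v$.

\begin{lemma}\label{lin}
Let $u$ be smooth and $qpsh$ in an open set $D\subset\hn$, and put $Lv=\frac{d}{dt}\big|_{t=0}\MA(u+tv)$ for $v\in C^2(D)$. Then:
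\begin{itemize}
\item[(i)] $L\eta=\Delta\eta\cdot\det\Hess(u)'$ if $\eta\in C^2$ depends only on $q_0$;
\item[(ii)] $L(\chi\circ u)\geq n\,\chi'(u)\MA(u)$ if $\chi\in C^2(\rr)$ is convex;
\item[(iii)] $\int_D\psi\,L\eta=\int_D\eta\,L\psi$ if $\psi\in C^2_c(D)$ and $\eta\in C^2(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is \eqref{minor}, because $\Hess(\eta)=\operatorname{diag}(\Delta\eta,0,\dots,0)$.

At a point $a$ the chain rule gives $\Hess(\chi\circ u)=\chi'(u)\Hess(u)+B$, where $B\geq0$ is the quaternionic Hessian of the convex function $q\mapsto\frac12\chi''(u(a))\,(du_a(q))^2$. The derivative of $\det$ at $\Hess(u)$ in the direction $\Hess(u)$ is $n\MA(u)$, by homogeneity. In the direction $B$ it is nonnegative, by \eqref{super}. This proves (ii).

For (iii) let $T=(\partial\jpar u)^{n-1}$. Differentiating \eqref{forms} gives $n\,\partial\jpar v\wedge T=\frac{n!}{4^n}Lv\,\Omega_n$. Since $\partial T=\jpar T=0$, we have
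\[
(\psi\,\partial\jpar\eta-\eta\,\partial\jpar\psi)\wedge T=\partial(\psi\,\jpar\eta\wedge T)+\jpar(\eta\,\partial\psi\wedge T).
\]
The coefficient of $\Omega_n$ on the right is a sum of first derivatives of compactly supported $C^1$ functions, so its integral is zero.
\end{proof}

\section{Integrability of $qpsh$ functions}

Let $\Gamma(x)=(4\pi^2|x|^2)^{-1}$ be the Newtonian kernel of $\hh=\rr^4$, so that $F=\Gamma*(-\Delta F)$ for $F\in C_c^2(\hh)$. Fix $1\leq r<2$ and $d>0$, and put
\[
N=\|\Gamma\|_{L^r(\{|x|\leq d\})}<\infty.
\]

\begin{theorem}\label{key}
Let $D\subset\hn$ be an open set of diameter at most $d$, and let $u\in\qpsh(D)\cap C(D)$ be such that $\{u\leq0\}$ is compact. Then $w=\max(-u,0)$ satisfies, for every integer $k\geq2$,
\begin{equation}\label{ineq}
\|w^{k+n}\|_{L^r(D)}\leq n!\,(k+1)\cdots(k+n)\,N^n\int_Dw^k\,\MA(u).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $u$ is smooth. Write $q=(x,y)\in\hh\times\hh^{n-1}$ and $D_x=\{y:(x,y)\in D\}$. The minor $\det\Hess(u)'$ is the Monge-Amp\`ere operator of $u(x,\cdot)$, and we denote it by $\MA_y(u)$. Define
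\[
F(x)=\int_{D_x}w^{k+1}\MA_y(u)\,dy,\qquad G(x)=\int_{D_x}w^k\MA(u)\,dy.
\]
For $n=1$ there is no integration in $y$, and $F=w^{k+1}$. The function $\chi(t)=\max(-t,0)^{k+1}$ is convex and $C^2$, and $w^{k+1}=\chi\circ u$ has compact support in $D$. Hence $0\leq F\in C^2_c(\hh)$ and $0\leq G\in C_c(\hh)$.

Take $0\leq\eta\in C_c^\infty(\hh)$ and regard it as a function of $(x,y)$. Parts (i), (iii) and (ii) of Lemma \ref{lin}, in this order, give
\[
\int_\hh F\,\Delta\eta=\int_Dw^{k+1}L\eta=\int_D\eta\,L(w^{k+1})\geq-n(k+1)\int_\hh\eta\,G.
\]
Thus $-\Delta F\leq n(k+1)G$, and therefore
\[
F\leq n(k+1)\,\Gamma*G.
\]
Both $F$ and $G$ vanish outside the projection of $D$ to $\hh$, which has diameter at most $d$. So $\Gamma$ may be replaced here by $\Gamma\,\mathbf 1_{\{|x|\leq d\}}$, and Young's inequality yields
\begin{equation}\label{step}
\|F\|_{L^r(\hh)}\leq n(k+1)N\,\|G\|_{L^1(\hh)}=n(k+1)N\int_Dw^k\MA(u).
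\end{equation}

For $n=1$ this is \eqref{ineq}. Let $n>1$, and assume \eqref{ineq} for smooth functions in dimension $n-1$ and all $k\geq2$. Each slice $u(x,\cdot)$ satisfies the hypotheses in $D_x$. Using the exponent $k+1$ we get
\[
\|w(x,\cdot)^{k+n}\|_{L^r(D_x)}\leq(n-1)!\,(k+2)\cdots(k+n)\,N^{n-1}F(x).
\]
Taking the $L^r$ norm in $x$ and applying \eqref{step} proves \eqref{ineq} in dimension $n$.

If $u$ is only continuous, choose an open set $D'$ with $K=\{u\leq0\}\subset D'\subset\subset D$. Since $u_\epsilon\geq u$, the set $\{q\in D':u_\epsilon(q)\leq0\}$ is a compact subset of $K$. So \eqref{ineq} holds for $u_\epsilon$ in $D'$. The functions $\max(-u_\epsilon,0)$ are supported in $K$ and converge uniformly to $w$. By (A1) the measures $\MA(u_\epsilon)$ converge weakly to $\MA(u)$, and in particular have bounded mass on $K$. Both sides of \eqref{ineq} therefore pass to the limit.
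\end{proof}

\section{Dirichlet problem for the quaternionic Monge-Amp\`ere equation}

In this section $p>2$, and $\Omega\subset\subset\hn$ is smoothly bounded and strictly quaternionic pseudoconvex. The constants $C,C_1,C_2$ depend only on $n$, $p$ and $\diam\Omega$.

\begin{theorem}\label{inf}
If $u\in\qpsh(\Omega)\cap C(\overline\Omega)$ vanishes on $\partial\Omega$ and $\MA(u)=f\in L^p(\Omega)$, then
\[
\|u\|_{L^\infty(\Omega)}\leq C\,\|f\|_{L^p(\Omega)}^{1/n}.
\]
\end{theorem}

\begin{proof}
By the maximum principle $u\leq0$. Let $m=\max(-u)$, which we may assume positive, and let $V(s)=|\{u<-s\}|$. The conjugate exponent $p'$ is less than $2$, so we can fix $r\in(p',2)$. Then $\delta=1/p'-1/r$ is positive.

For $s,t>0$ apply Theorem \ref{key} to $u+s$ with $k=2$. The function $w=\max(-u-s,0)$ is at most $m$, vanishes outside $\{u<-s\}$, and exceeds $t$ on $\{u<-s-t\}$. With H\"older's inequality this gives
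\begin{equation}\label{level}
t^{n+2}\,V(s+t)^{1/r}\leq C_1m^2\int_{\{u<-s\}}f\leq M\,V(s)^{1/p'},\qquad M=C_1m^2\|f\|_{L^p(\Omega)}.
\end{equation}
The left side is positive for small $s,t$, so $M>0$. For $j\geq0$ put
\[
v_j=2^{-j}|\Omega|,\qquad t_j=\big(2^{1/r}Mv_j^\delta\big)^{1/(n+2)}.
\]
By \eqref{level}, $V(s)\leq v_j$ implies $V(s+t_j)\leq v_{j+1}$. Since $V\leq v_0$, it follows that $V(s+\sum_jt_j)=0$ for every $s>0$. An open set of measure zero is empty, so
\[
m\leq\sum_{j\geq0}t_j\leq C_2M^{1/(n+2)}.
\]
That is, $m^{n+2}\leq C_2^{n+2}C_1\,m^2\|f\|_{L^p(\Omega)}$. Dividing by $m^2$ finishes the proof.
\end{proof}

\begin{proposition}\label{stab}
Let $u,v\in\qpsh(\Omega)\cap C(\overline\Omega)$ satisfy $\MA(u)=f$ and $\MA(v)=g$, where $f,g\in C(\overline\Omega)$. Then
\begin{equation}\label{stability}
\|u-v\|_{L^\infty(\Omega)}\leq\max_{\partial\Omega}|u-v|+C\,\|f-g\|_{L^p(\Omega)}^{1/n}.
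\end{equation}
\end{proposition}

\begin{proof}
By (A3) there is $h\in\qpsh(\Omega)\cap C(\overline\Omega)$ with zero boundary values and $\MA(h)=|f-g|$. Then $\MA(v+h)\geq g+|f-g|\geq\MA(u)$. Hence (A2) and Theorem \ref{inf} give
\[
u-v\geq h-\max_{\partial\Omega}|u-v|\geq-C\|f-g\|_{L^p(\Omega)}^{1/n}-\max_{\partial\Omega}|u-v|.
\]
Exchanging $u$ and $v$ gives the other bound.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{main}
For every $\phi\in C(\partial\Omega)$ and every nonnegative $f\in L^p(\Omega)$, $p>2$, there is a unique $u\in\qpsh(\Omega)\cap C(\overline\Omega)$ with $\MA(u)=f$ and $u_{|\partial\Omega}=\phi$. Moreover \eqref{stability} holds for all densities $f,g\in L^p(\Omega)$, and in particular
\[
\|u\|_{L^\infty(\Omega)}\leq\max_{\partial\Omega}|\phi|+C\|f\|_{L^p(\Omega)}^{1/n}.
\]
\end{theorem}

\begin{proof}
Choose $0\leq f_j\in C(\overline\Omega)$ tending to $f$ in $L^p(\Omega)$, and let $u_j$ be the solution given by (A3) for the data $f_j,\phi$. By Proposition \ref{stab} the sequence $u_j$ is Cauchy in $C(\overline\Omega)$. Its limit $u$ equals $\phi$ on $\partial\Omega$, and by (A1) it is $qpsh$ with $\MA(u)=f$. Uniqueness follows from (A2).

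The function $h$ in the proof of Proposition \ref{stab} now exists for all $f,g\in L^p(\Omega)$, so that proof gives \eqref{stability} in general. The last bound is the case $v=0$.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{key} and \ref{inf} also work in $\cc^n$. There one uses the kernel $\frac1{2\pi}\log(d/|x|)$, which on $\{|x|\leq d\}\subset\cc$ is nonnegative and belongs to every $L^r$, $r<\infty$. This recovers Ko\l odziej's estimate for densities in $L^p$, $p>1$.
\end{remark}

In \cite{S20} the function $\log|q|$ is used to show that no exponent $p<2$ is admissible. A similar radial example excludes $p=2$ as well.

\begin{proposition}
On the ball $B=\{|q|<1/2\}\subset\hn$, the function $f(q)=4^n\big(|q|^2\log(1/|q|)\big)^{-n}$ belongs to $L^2(B)$, and no $u\in\qpsh(B)\cap C(\overline B)$ satisfies $\MA(u)=f$.
\end{proposition}

\begin{proof}
The first claim holds because $\int_0^{1/2}\rho^{-1}|\log\rho|^{-2n}d\rho<\infty$. On $(0,1/e)$ the function $\gamma(t)=-\log(-\log t)$ satisfies $0\leq-t\gamma''\leq\gamma'$. For $0<\epsilon<1/10$ let $h_\epsilon(q)=\gamma(|q|^2+\epsilon)$. Then
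\[
\Hess(h_\epsilon)=8\gamma'\,\mathrm{Id}+4\gamma''\,(q_\alpha\bar q_\beta)_{\alpha,\beta},
\]
with the derivatives evaluated at $|q|^2+\epsilon$. The eigenvalues $8\gamma'$ and $8\gamma'+4|q|^2\gamma''$ lie in $[0,8\gamma']$. So $h_\epsilon$ is $qpsh$ and, as $\gamma'$ is decreasing, $\MA(h_\epsilon)\leq\big(8\gamma'(|q|^2)\big)^n=f$. If a solution $u$ existed, (A2) would give
\[
\gamma(\epsilon)-u(0)\geq\gamma(1/4)-\max_{\partial B}u.
\]
This is impossible, since $\gamma(\epsilon)\to-\infty$ as $\epsilon\to0$.
\end{proof}

\begin{thebibliography}{ACKPZ09}

\bibitem[ACKPZ09]{ACKPZ09} P. \AA hag, U. Cegrell, S. Ko\l odziej, H. H. Ph\d{a}m, A. Zeriahi, \emph{Partial pluricomplex energy and integrability exponents of plurisubharmonic functions}, Adv. Math. 222 (2009), 2036--2058.

\bibitem[A03a]{A03a} S. Alesker, \emph{Non-commutative linear algebra and plurisubharmonic functions of quaternionic variables}, Bull. Sci. Math. 127 (2003), 1--35. Numbering as in arXiv:math/0104209.

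\bibitem[A03b]{A03b} S. Alesker, \emph{Quaternionic Monge-Amp\`ere equations}, J. Geom. Anal. 13 (2003), 205--238. Numbering as in arXiv:math/0208005.

\bibitem[AV06]{AV06} S. Alesker, M. Verbitsky, \emph{Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry}, J. Geom. Anal. 16 (2006), 375--399.

\bibitem[BB11]{BB11} R. J. Berman, B. Berndtsson, \emph{Moser-Trudinger type inequalities for complex Monge-Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''}, arXiv:1109.1263.

\bibitem[B93]{B93} Z. B\l ocki, \emph{Estimates for the complex Monge-Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993), 151--157.

\bibitem[GL25]{GL25} V. Guedj, C. H. Lu, \emph{Uniform estimates: from Yau to Ko\l odziej}, arXiv:2502.02313.

\bibitem[GPT23]{GPT23} B. Guo, D. H. Phong, F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023), 393--418.

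\bibitem[K96]{K96} S. Ko\l odziej, \emph{Some sufficient conditions for solvability of the Dirichlet problem for the complex Monge-Amp\`ere operator}, Ann. Polon. Math. 65 (1996), 11--21.

\bibitem[K98]{K98} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem[S20]{S20} M. Sroka, \emph{Weak solutions to the quaternionic Monge-Amp\`ere equation}, Anal. PDE 13 (2020), 1755--1776; arXiv:1807.02482.

\bibitem[S22]{S22} M. Sroka, \emph{Sharp uniform bound for the quaternionic Monge-Amp\`ere equation on hyperhermitian manifolds}, arXiv:2211.00959.

\bibitem[W18]{W18} D. Wan, \emph{Subsolution theorem and the Dirichlet problem for the quaternionic Monge-Amp\`ere equation}, arXiv:1806.05806.

\bibitem[WWZa]{WWZa} J. Wang, X.-J. Wang, B. Zhou, \emph{Moser-Trudinger inequality for the complex Monge-Amp\`ere equation}, arXiv:2003.06056.

\bibitem[WWZb]{WWZb} J. Wang, X.-J. Wang, B. Zhou, \emph{A priori estimate for the complex Monge-Amp\`ere equation}, arXiv:2003.06059.

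\end{thebibliography}

\end{document}
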